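\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\en}{[\nabla]}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\cs}{\mathsf{S}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\lap}{\Delta}
\newcommand{\model}{\mathcal{M}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Complete Einstein AH structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Fox classified the Riemannian Einstein AH (affine hypersurface) structures on compact orientable surfaces, showing that each is exact or Weyl. The classification is extended here to surfaces of arbitrary topological and conformal type. It holds whenever the canonical metric is complete and its Faraday primitive grows more slowly than every power of the distance. This growth condition is optimal: for every $\epsilon>0$ the plane carries a complete Einstein AH structure, neither exact nor Weyl, whose Faraday primitive is $O(r^{\epsilon})$. There is also a complete Einstein AH structure of finite area which is neither exact nor Weyl.
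\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Einstein equations for AH structures, introduced by D.~Fox in \cite{Fox-ahs}, contain as special cases the Einstein Weyl equations and the equations for affine hyperspheres. The principal result of \cite{Fox} is that on a compact orientable surface there are no other Riemannian solutions. Its proof is an integration by parts over the whole surface. This paper determines the growth condition under which the conclusion remains true without compactness.

\subsection{}
An \textbf{AH structure} $(\en,[h])$ on a surface consists of a projective structure and a conformal structure, here always Riemannian. A metric $h\in[h]$ determines a one-form $\ga$, the \textbf{Faraday primitive}, a trace-free cubic form $B$, and a \textbf{complex scalar curvature} $\cs_h$ (see section \ref{notation}). The structure is \textbf{Weyl} if $B=0$, and \textbf{closed} or \textbf{exact} if $\ga$ is so. The metric $h$ is \textbf{Gauduchon} if $\ga$ is co-closed.

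On a noncompact surface a Gauduchon metric can be multiplied by the exponential of any harmonic function, so a normalization is needed. Call a Gauduchon metric \textbf{canonical} if $|\cs_h|\equiv2$ or $\cs_h\equiv0$. Call an Einstein AH structure \textbf{complete} if it has a complete canonical metric. For a hyperbolic affine hypersphere this means that the equiaffine metric is complete. On a compact surface $|\cs_h|$ is constant for every Gauduchon metric \cite[Lemma 7.1]{Fox}, so every Einstein AH structure is complete.

\begin{theorem}\label{main}
Let $(\en,[h])$ be an Einstein AH structure with complete canonical metric $h$ on a connected surface $M$, not assumed compact, orientable, or of finite type. Let $M_r$ be the ball of radius $r$ about a fixed point. The following are equivalent.
\begin{enumerate}
\item[(a)] The Faraday primitive has subpolynomial growth, in the sense that
\begin{equation}\label{growth}
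\liminf_{r\to\infty}\frac{\log(1+\sup_{M_r}|\ga|_h)}{\log r}=0.
\end{equation}
\item[(b)] $|\ga|_h$ is bounded.
\item[(c)] The vector field $\ga^\sharp$ dual to $\ga$ is Killing.
\end{enumerate}
When these conditions hold, the structure is exact or Weyl, and it is of exactly one of the following types.
\begin{enumerate}
\item $\ga=0$, $B=0$, and $h$ has constant curvature.
\item $\ga=0$, $B\not\equiv0$, $\cs_h=-2$, $B^{(3,0)}$ is holomorphic, and $\en$ is a properly convex flat real projective structure.
\item $B=0$, $\cs_h=0$, $h$ is flat, and $\ga$ is parallel and nonzero.
\item $B=0$, $d\ga\not\equiv0$, and the universal cover is one of the explicit Einstein Weyl surfaces $\model_c$, $c>-1$, of section \ref{models}. The surface $M$ is a sphere, projective plane, plane, cylinder, M\"obius band, torus, or Klein bottle.
\end{enumerate}
\end{theorem}

For compact orientable $M$ condition (a) is vacuous, and this gives the classification in Theorems 7.1 and 7.3 of \cite{Fox}. One would like to omit (a) altogether, or to replace it by finiteness of the area. Neither is possible, and no positive power of the distance can be allowed.

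\begin{theorem}\label{sharp}
There exist complete Einstein AH structures which are neither Weyl nor closed, and whose canonical metrics have bounded curvature,
\begin{enumerate}
\item on the plane, with $\sup_{M_r}|\ga|_h=O(r^\ep)$, for any prescribed $\ep>0$;
\item on the thrice punctured sphere, with finite area.
\end{enumerate}
\end{theorem}

No classification is attempted of the complete structures violating \eqref{growth}.

\subsection{}
The first part of the following corollary extends Theorem 1.1 of \cite{Fox} from compact surfaces of genus at least two. The second describes the deformation space for which section 10 of \cite{Fox} leaves open a geometric description.

\begin{corollary}\label{moduli}
On an oriented surface with nonabelian fundamental group there are canonical bijections, equivariant under orientation-preserving diffeomorphisms, between
\begin{enumerate}
\item pairs of a complex structure and a holomorphic cubic differential;
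\item properly convex flat real projective structures;
\item complete Einstein AH structures satisfying \eqref{growth}.
\end{enumerate}
On the oriented torus $\mathbb T$, the deformation space of non-closed Einstein AH structures is in canonical bijection with
$\mathcal T\times(H^1(\mathbb T;\integer)\setminus\{0\})\times(1,\infty)$, where $\mathcal T$ is the Teichm\"uller space.
\end{corollary}

\subsection{}
The solutions listed in Theorem \ref{main} are known. What is new is that under \eqref{growth} there are no others, and that this fails just beyond \eqref{growth}.

The correspondence between the first two spaces of Corollary \ref{moduli} rests on work of Cheng and Yau. It is due to Labourie \cite{Labourie} and Loftin \cite{Loftin} for compact surfaces, and to Benoist and Hulin \cite{BH} in finite volume. For arbitrary surfaces it is given by Nie \cite{Nie}, building on work of Wan, Au, and Q.~Li; see also Li and Mochizuki \cite{LM}. All of these concern the case $\ga=0$. Calderbank \cite{Cal1,Cal2} found the local and the compact solutions of the Einstein Weyl equations, and Fox \cite{Fox-ricci} studied them further when a Killing field is given. The surfaces $\model_c$ are among these solutions.

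The proof of Theorem \ref{main} starts from a subharmonic function $P$. It is a multiple of the quantity shown to be constant on compact surfaces in \cite{Cal1,Fox}, and is a $P$-function in the manner of Modica \cite{Modica}; see \cite{CFP} for such functions on complete manifolds. The difficulty is that $M$ may have exponential area growth and many bounded subharmonic functions. This is overcome in section \ref{liouville} by estimating all the moments of $P$ with respect to an auxiliary conformal metric of finite area. The classification follows in section \ref{classification}. In section \ref{weyl} slowly growing Einstein Weyl structures are built from parabolic cylinder functions, and in section \ref{examples} they are perturbed to prove Theorem \ref{sharp}.

\section{Notation and terminology}\label{notation}
\subsection{}
For a metric $h$, the Levi-Civita connection is $D$, the Gauss curvature is $K$, and $\lap=\dv d$. In an oriented conformal coordinate $z=x+iy$ there holds $\star dx=dy$. If $h=e^u|dz|^2$ and $q=q(z)dz^3$, then $\|q\|^2=|q(z)|^2e^{-3u}$. Inner products of complex one-forms are complex bilinear. Results of \cite{Fox} are numbered as in the arXiv version.

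\subsection{}
The following is recalled from sections 4--6 of \cite{Fox}. Given $h\in[h]$, there are a unique one-form $\ga$ and a unique symmetric trace-free $B_{ijk}$ such that $\en$ is represented by
\[
\nabla=D-\tfrac12h^{kp}B_{ijp}-2\ga_{(i}\delta_{j)}{}^{k}+h_{ij}h^{kp}\ga_p .
\]
With respect to a local orientation,
\begin{equation}\label{S}
\cs_h=2K-\tfrac14|B|^2+2\dv\ga+2i\star d\ga.
\end{equation}
Replacing $h$ by $e^{2f}h$ replaces $(\ga,B,\cs_h)$ by $(\ga+df,e^{2f}B,e^{-2f}\cs_h)$. By Lemmas 5.1 and 6.3 of \cite{Fox}, the \textbf{Einstein} equations are
\begin{equation}\label{einstein}
\bar\partial B^{(3,0)}=2\ga^{(0,1)}\otimes B^{(3,0)},\qquad \bar\partial\cs_h=-2\ga^{(0,1)}\cs_h .
\end{equation}

\begin{lemma}\label{gauge}
On an oriented surface, Einstein AH structures with nowhere vanishing $\cs_h$ correspond bijectively to triples of a metric $h$, a map $\theta:M\to\rea/2\pi\integer$, and a holomorphic cubic differential $q$, such that
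\begin{equation}\label{system}
\lap\theta=2\sin\theta,\qquad K=-\cos\theta+\|q\|^2.
\end{equation}
Here $h$ is canonical, $\cs_h=-2e^{i\theta}$, $\ga=-\frac12\star d\theta$, and $q=\sqrt2e^{i\theta}B^{(3,0)}$. The structure is Weyl if and only if $q=0$, and closed if and only if $\theta$ is constant.
\end{lemma}
\begin{proof}
There is a unique $h\in[h]$ with $|\cs_h|=2$. Write $\cs_h=-2e^{i\theta}$. The second equation of \eqref{einstein} says $\ga=-\frac12\star d\theta$, so $h$ is Gauduchon. The first then says that $q$ is holomorphic. Since $|B|^2=8\|q\|^2$, the imaginary and real parts of \eqref{S} are \eqref{system}. These steps are reversible.
\end{proof}

For $h=e^u|dz|^2$ and $w=u+i\theta$, the system \eqref{system} becomes
\begin{equation}\label{complex}
4w_{z\bar z}=2e^w-2|q(z)|^2e^{-2\re w}.
\end{equation}
This is an elliptic form of the Demoulin system of projective differential geometry (see \cite{Ferapontov,IK}), a fact which will not be used.

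Little is lost in assuming that a canonical metric exists. By \eqref{einstein}, if $\cs_h\not\equiv0$ then its zeros are isolated and its argument winds around each of them. The Faraday primitive of $|\cs_h|h$ is therefore unbounded near a zero, so any growth condition on it excludes zeros.

\section{A Liouville theorem}\label{liouville}
In this section $(h,\theta,q)$ solves \eqref{system}. Put
\[
G=\tfrac12|d\theta|^2=2|\ga|^2,\qquad P=G+\cos\theta,\qquad t=\log(P+2)\geq0,
\]
and let $Z=Dd\theta-(\sin\theta)h$ be the trace-free Hessian of $\theta$.

\begin{lemma}\label{identities}
There hold
\begin{equation}\label{lapP}
|dP|^2=G|Z|^2,\qquad \lap P=|Z|^2+2G\|q\|^2,\qquad \lap t\geq e^{-2t}\lap P.
\end{equation}
Where $G>0$, the function $\ell=\log G-2t\leq0$ and the one-form $\beta_0=G^{-1}dP-dt$ satisfy
\begin{equation}\label{lapl}
\lap\ell+2K=2\dv\beta_0,\qquad |\beta_0|^2\leq9G^{-1}\lap t.
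\end{equation}
\end{lemma}
\begin{proof}
Differentiating gives $dP=Z(d\theta^\sharp,\cdot)$. As $Z$ is symmetric and trace-free on a surface, $|dP|^2=G|Z|^2$. Bochner's formula and \eqref{system} give
\[
\lap G=|Z|^2+2\sin^2\theta+2G\cos\theta+2G\|q\|^2,\qquad
\lap\cos\theta=-2\sin^2\theta-2G\cos\theta.
\]
Their sum is the formula for $\lap P$. Hence $|dP|^2\leq G\lap P$, and
\[
\lap t=e^{-t}\lap P-e^{-2t}|dP|^2\geq e^{-2t}(2+\cos\theta)\lap P\geq e^{-2t}\lap P.
\]
Using $dG=dP+\sin\theta\,d\theta$ one finds
\[
\lap\log G+2K=4\|q\|^2-2G^{-2}\sin\theta\,\langle dP,d\theta\rangle=2\dv(G^{-1}dP),
\]
which is the first part of \eqref{lapl}. The second follows from \eqref{lapP}, because $\beta_0=(2+\cos\theta)G^{-1}e^{-t}dP$.
\end{proof}

\begin{theorem}\label{rigid}
If $M$ is simply connected, $h$ is complete, and \eqref{growth} holds, then $P$ is constant.
\end{theorem}

The proof consists of the next two lemmas, in both of which these hypotheses are in force.

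\begin{lemma}\label{moments}
Either $P$ is constant or $P\leq1$.
\end{lemma}
\begin{proof}
Suppose not, and fix $\la$ with $\max\{1,\inf P\}<\la<\sup P$. Let $\Omega=\{P<\la\}$, with indicator function $1_\Omega$. Constants $C,C'$ below do not depend on the parameters $N$ and $r$.

Choose a smooth $\zeta:\rea\to[0,1]$ equal to $0$ on $(-\infty,(1+\la)/2]$ and to $1$ on $[\la,\infty)$. On the support of $\zeta(P)$ there holds $G\geq(\la-1)/2$. So $f=\zeta(P)\ell\leq0$ and $\beta=\zeta(P)\beta_0$ are smooth on $M$, and $|\beta|^2\leq C\lap t$. By \eqref{lapl},
\[
\lap f+2K-2\dv\beta=2(1-\zeta)K+2\zeta'\langle dP,d\ell-\beta_0\rangle+\ell\,(\zeta'\lap P+\zeta''|dP|^2).
\]
The right side vanishes off $\Omega$, and $K\geq-1$. On the support of $\zeta'(P)$ the functions $G$, $G^{-1}$, $t$, $\ell$ are bounded. There $|d\ell-\beta_0|\leq C(1+|dP|)$ and, by \eqref{lapP}, $|dP|^2+\lap P\leq C\lap t$. Therefore
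\begin{equation}\label{lapf}
\lap f+2K-2\dv\beta\geq-C(1_\Omega+\lap t).
\end{equation}

By uniformization, $M$ is conformally a domain in the Riemann sphere, and it can be arranged that $z=\infty$ lies in $\Omega$. Take a smooth conformal metric on the sphere which equals $|dz|^2$ outside a compact subset of $\Omega$, and let $\sigma=e^{-v}h$ be its restriction to $M$. Then $\sigma$ has finite area, and $\lap v+2K=2e^{-v}K_\sigma$ has compact support in $\Omega$. For $N>0$ put
\[
\Phi=e^{Nt+f-v},\qquad Y=d\log\Phi-2\beta .
\]
By \eqref{lapf}, $\dv Y\geq(N-C)\lap t-C1_\Omega$. For Lipschitz $\eta$ of compact support, integration by parts with respect to $d\vol_h$ gives
\[
\int\eta^2\Phi\dv Y=\int\Phi\left(|\eta\beta+d\eta|^2-|\eta Y+\eta\beta+d\eta|^2\right)\leq2\int\Phi\left(\eta^2|\beta|^2+|d\eta|^2\right).
\]
Consequently
\[
(N-C')\int\eta^2\Phi\lap t\leq2\int\Phi|d\eta|^2+C\int_\Omega\Phi .
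\]
Take $0\leq\eta\leq1$ supported in $\overline{M_r}$, equal to $1$ on $M_{r/2}$, with $|d\eta|\leq2/r$. Since $\Phi\,d\vol_h\leq(P+2)^Nd\vol_\sigma$, the right side is at most
\[
\Big(8r^{-2}\sup_{M_r}(P+2)^N+C(\la+2)^N\Big)\vol_\sigma(M).
\]
For fixed $N$, \eqref{growth} makes the first term tend to zero along a sequence $r\to\infty$. Hence, for all $N\geq C'+1$,
\[
\int_M\left(\frac{P+2}{\la+2}\right)^Ne^f\lap t\;d\vol_\sigma\leq C\vol_\sigma(M).
\]
Letting $N\to\infty$ shows that $\lap t=0$ on $\{P>\la\}$, and so $dP=0$ there by \eqref{lapP}. This is impossible, since $M$ is connected and $P$ takes values on both sides of $\la$.
\end{proof}

\begin{lemma}
If $P\leq1$ then $P$ is constant.
\end{lemma}
\begin{proof}
If $M$ is conformally the sphere or the plane, the bounded subharmonic function $P$ is constant. Otherwise $M$ is the unit disk. Write $h=e^u|dz|^2$ and $U=(1-\cos\theta)e^{-u}$. Since $\lap u=-2K$ and $G\leq1-\cos\theta$, where $U>0$ there holds
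\[
\lap\log U=2(1+\cos\theta)-\frac{2G}{1-\cos\theta}+2K\geq2(\cos\theta+K)\geq0 .
\]
So the locally Lipschitz function $U^{1/2}=\sqrt2\,|\sin(\theta/2)|e^{-u/2}$ is subharmonic on $M$. Also $\int U\,d\vol_h\leq2\pi$. As in Yau's $L^2$ Liouville theorem \cite{Yau}, the inequality $\int\eta^2|dU^{1/2}|^2\leq4\int U|d\eta|^2$, with $\eta$ as above, shows that $U$ is constant. A positive constant would make $e^u$ bounded, contradicting completeness. Thus $\cos\theta\equiv1$ and $P\equiv1$.
\end{proof}

\section{Classification of complete Einstein AH structures}\label{classification}
\subsection{}\label{models}
For $c>-1$ let $\vartheta(s)$ solve $\vartheta''=\sin\vartheta$ with $\vartheta(0)=\pi$ and $\vartheta'(0)=\sqrt{2(c+1)}$. Then $\frac12\vartheta'^2+\cos\vartheta=c$, and
\begin{equation}\label{model}
h=ds^2+\vartheta'(s)^2dy^2,\qquad\theta=\vartheta(s),\qquad q=0
\end{equation}
solves \eqref{system}, with $P=c$ and $\ga=-\frac12\vartheta'^2dy$.

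For $c\geq1$, $\vartheta'$ has no zeros, and $\model_c$ is $\rea^2$ with the structure \eqref{model}. For $|c|<1$, let $s$ range between the two zeros of $\vartheta'$ nearest to $0$, and take $y$ modulo $2\pi/\sqrt{1-c^2}$. The function $\vartheta$ is even about these zeros, and $|\vartheta''|=\sqrt{1-c^2}$ at them. So \eqref{model} extends smoothly to a sphere, which is $\model_c$. Each $\model_c$ is complete and simply connected.

An orientation-preserving automorphism of $\model_c$ preserves $h$ and $e^{i\theta}$. For $c\leq1$ it is therefore a translation in $y$. For $c>1$ it has the form $(s,y)\mapsto(s+nL,y+b)$, where $n\in\integer$ and $\vartheta(s+L)=\vartheta(s)+2\pi$. The full automorphism group is generated by these and $(s,y)\mapsto(-s,y)$. Hence the free quotients are the sphere and projective plane for $c<1$; the plane, cylinders, and M\"obius bands for $c\geq1$; and also tori and Klein bottles for $c>1$.

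\subsection{}
\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a). Balls in the universal cover project into balls of the same radius, so \eqref{growth} lifts. It may therefore be supposed that $M$ is simply connected and oriented.

Suppose first that $\cs_h\equiv0$. By \eqref{S}, $\ga=df$ with $f$ harmonic, and $K=\frac18|B|^2\geq0$. If (c) holds then $\ga$ is parallel, so (b) holds. Assume (a). By \eqref{einstein}, $e^{-2f}B^{(3,0)}$ is holomorphic, so $\lap\log|B|^2=6K$ where $B\neq0$. Hence $\lap|B|^2\geq\frac34|B|^4$. On a complete manifold with Ricci curvature bounded below, a nonnegative solution of $\lap F\geq\frac34F^2$ vanishes \cite[Theorem 8]{CY}. So $B=0$ and $(M,h)$ is the Euclidean plane. By \eqref{growth} and Cauchy's estimate the entire function $f_z$ is constant. Thus (c) holds, and the structure is of type (1) or (3).

Now suppose $|\cs_h|=2$, and use Lemma \ref{gauge}. Condition (c) is equivalent to $Z=0$. This implies that $P$ is constant, hence (b). Assume (a). By Theorem \ref{rigid} and \eqref{lapP}, $Z=0$, which is (c), and $G\|q\|^2=0$. As $q$ is holomorphic, either $\theta$ is constant or $q=0$.

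If $\theta$ is constant, it is $0$ or $\pi$. If $\theta=\pi$ then $K\geq1$, so $M$ is a sphere, $q=0$, and the type is (1). If $\theta=0$, the type is (1) when $q=0$. Otherwise it is (2), because an exact Einstein AH structure with negative scalar curvature and complete canonical metric is projectively flat and properly convex \cite[Theorem 11.4]{Fox}.

If $\theta$ is not constant, then $q=0$, $Dd\theta=(\sin\theta)h$, and $P=c>-1$. Near a point where $d\theta\neq0$, the gradient lines of $\theta$ are geodesics and $|d\theta|$ is constant on the level curves. In terms of the signed distance $s$ from a level curve, $\theta=\theta(s)$ with $\theta''=\sin\theta$, and the level curves have geodesic curvature $\theta''/\theta'$. So $(h,\theta)$ is locally of the form \eqref{model}. Solutions of the elliptic equation \eqref{complex} are real analytic. A local isometry between complete, simply connected, analytic Riemannian manifolds extends to a global one \cite[Corollary VI.6.4]{KN}. The extension $M\to\model_c$ preserves $\theta$ by analyticity, and the type is (4).
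\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
Orientable quotients of the round sphere, the Euclidean plane, and the $\model_c$ have abelian fundamental group. So by Theorem \ref{main}, the structures in (3) are exactly the complete solutions of \eqref{system} with $\theta=0$, that is, of $K=-1+\|q\|^2$. Given the complex structure and $q$, this equation has a unique complete solution. This is \cite[Theorem 1.1]{Nie} if $q\not\equiv0$, and uniformization if $q\equiv0$. By Theorems 11.4 and 11.5 of \cite{Fox}, the map $(\en,[h])\mapsto\en$ is a bijection from these solutions to the properly convex structures.

A non-closed structure on $\mathbb T$ is a quotient of $\model_c$ with $c>1$. Associate to it its complex structure, the class $\nu=[d\theta/2\pi]\neq0$, and $c$. The holomorphic form $\omega=ds/\vartheta'+i\,dy$ descends to $\mathbb T$, and $[\re\omega]=\Lambda_c\nu$, where $\Lambda_c=\int_0^Lds/\vartheta'$. Conversely, a complex structure, a nonzero integral class $\nu$, and $c>1$ determine a unique holomorphic form with $[\re\omega]=\Lambda_c\nu$. Its primitive is a developing map to $\model_c$ whose holonomy consists of automorphisms. Changing the constant of integration changes the structure by a translation of $\mathbb T$, which is isotopic to the identity.
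\end{proof}

\section{Einstein Weyl structures on the plane}\label{weyl}
In this section $\lap$ and $\nabla$ are Euclidean. Put $\xi=x^2-y^2$ and $\rho=|z|^2$, and fix $0<a<\frac12$. Define
\[
\Psi=\kappa\int_0^\pi e^{A}m(\al)\,d\al,\qquad A=i\xi\cos\al-\rho\sin\al,\qquad m=\frac{\tan^a(\al/2)}{\sqrt{\sin\al}},
\]
where $\kappa=\frac14\sqrt{\cos(\pi a)/\pi}$. This is an integral of Mehler type for a sum of products of parabolic cylinder functions. It is even in $x$ and in $y$.

\begin{lemma}\label{ode}
There hold $\Psi_z\Psi_{\bar z}-\Psi\Psi_{z\bar z}=\frac14$ and
\begin{equation}\label{weber}
\Psi_{zz}=-(z^2+2ia)\Psi,\qquad\Psi_{\bar z\bar z}=-(\bar z^2+2ia)\Psi.
\end{equation}
\end{lemma}
\begin{proof}
Direct computation gives
\[
\partial_z^2e^A=(-z^2+i\cos\al)e^A+2i\sin\al\,\partial_\al e^A,\qquad (m\sin\al)'=(a+\tfrac12\cos\al)m.
\]
Since $m\sin\al$ vanishes at $0$ and $\pi$, integration by parts yields the first equation of \eqref{weber}. The second follows by symmetry. By \eqref{weber}, $\Psi_z\Psi_{\bar z}-\Psi\Psi_{z\bar z}$ is constant. Its value at the origin is $\kappa^2\int m\int m\sin\al$. This equals $\frac14$ by the reflection formula for $\Gamma$ and
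\[
\int_0^\pi\tan^a(\al/2)\sin^\nu\al\,d\al=2^\nu\,\Gamma(\tfrac{\nu+1+a}2)\Gamma(\tfrac{\nu+1-a}2)/\Gamma(\nu+1).\qedhere
\]
\end{proof}

The next argument is of the kind used by P\'olya \cite{Polya} for finite Fourier transforms.

\begin{lemma}\label{nozeros}
$\Psi$ has no zeros.
\end{lemma}
\begin{proof}
If $\xi=0$ then $\Psi>0$. Changing the sign of $\xi$ conjugates $\Psi$, so suppose $\xi>0$. Substituting $p=\cos\al$ gives
\[
\re\Psi=\int_0^1F_1(p)\cos\xi p\,dp,\qquad\im\Psi=-\int_0^1F_2(p)\sin\xi p\,dp,
\]
where $F_1=W\cosh(a\artanh p)$, $F_2=W\sinh(a\artanh p)$, and
\[
W=2\kappa\, e^{-\rho\sqrt{1-p^2}}(1-p^2)^{-3/4}.
\]
Each factor is nonnegative, increasing, and convex on $[0,1)$, hence so are $F_1$ and $F_2$. Thus $F_1-F_1(0)$ and $F_2$ are positive superpositions of the functions $(p-1+l)_+$ with $0<l\leq1$. Now
\[
\int_0^1(p-1+l)_+e^{i\xi p}dp=e^{i\xi}\xi^{-2}\big((1-\cos\xi l)-i(\xi l-\sin\xi l)\big),
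\]
while the constant $F_1(0)$ contributes $F_1(0)\xi^{-1}\sin\xi$ to $\re\Psi$. It follows that
\[
\re\Psi=C_1\cos\xi+S_1\sin\xi,\qquad\im\Psi=S_2\cos\xi-C_2\sin\xi,
\]
with $C_j\geq0$ and $S_j>0$. As $C_1C_2+S_1S_2>0$, these cannot both vanish.
\end{proof}

\begin{lemma}\label{asymptotics}
For large $|z|$ there is a smooth function $\varphi_0$, even in $x$ and $y$, such that
\[
\Psi=\frac{\cosh\chi_0}{2|z|},\qquad\chi_0=-i\xi+\varphi_0,\qquad\varphi_0=2a\log|z|+O(1),\qquad\nabla\varphi_0=O(|z|^{-1}).
\]
\end{lemma}
\begin{proof}
Splitting the integral at $\pi/2$ gives $\Psi=\kappa(e^{i\xi}I_++e^{-i\xi}I_-)$, where
\[
I_\pm=\int_0^{\pi/2}e^{\pm i\xi(\cos\al-1)-\rho\sin\al}\frac{\tan^{\pm a}(\al/2)}{\sqrt{\sin\al}}\,d\al .
\]
Since $|\xi|\leq\rho$, rescaling $\al$ by $\rho$ shows that
$I_\pm=2^{\mp a}\Gamma(\frac12\pm a)\rho^{\mp a-1/2}(1+\ep_\pm)$ with $\ep_\pm=O(\rho^{-1})$. Differentiating under the integral shows in the same way that $\partial_\xi\ep_\pm$ and $\partial_\rho\ep_\pm$ are $O(\rho^{-2})$, so $\nabla\ep_\pm=O(|z|^{-3})$.

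Because $16\kappa^2\Gamma(\frac12+a)\Gamma(\frac12-a)=1$, there is $b>0$ such that, with $g=b|z|^{2a}e^{-i\xi}$,
\[
4|z|\Psi=g(1+\ep_-)+g^{-1}(1+\ep_+).
\]
Put $\varphi_0=\log(b|z|^{2a})+\delta$. The equation to be solved is
$e^\delta+g^{-2}e^{-\delta}=1+\ep_-+g^{-2}(1+\ep_+)$. By the implicit function theorem it has a solution $\delta=\ep_+k_++\ep_-k_-$, with $k_\pm$ holomorphic in $(g^{-2},\ep_+,\ep_-)$ near the origin. Since $\nabla g^{-2}=O(|z|)$, there holds $\nabla\delta=O(|z|^{-1})$.
\end{proof}

By Lemmas \ref{ode} and \ref{nozeros}, $w_0=-2\log\Psi$ is a smooth solution on $\com$ of $\lap w_0=2e^{w_0}$, which is \eqref{complex} with $q=0$. By Lemma \ref{asymptotics},
\begin{equation}\label{w0}
w_0=2i\xi+(2-4a)\log|z|+O(1),\qquad\nabla w_0=2i\nabla\xi+o(|z|).
\end{equation}
So $w_0$ defines a complete Einstein Weyl structure for which $|\ga|_h$ grows like $r^{a/(1-a)}$. In particular $\ga^\sharp$ is not Killing.

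\section{Complete Einstein AH structures which are neither Weyl nor closed}\label{examples}
\subsection{}
Fix $0<a<\min\{\frac18,\frac\ep2\}$. Part (1) of Theorem \ref{sharp} is proved by solving \eqref{complex} near $w_0$, with $q=\sqrt\tau\,dz^3$ and $\tau>0$ small. The coefficient $e^{w_0}$ is unbounded and oscillates. The following change of unknown removes this difficulty.

Suppose $e^w=4|z|^2/\cosh^2\chi$, where $\chi=-i\xi+\varphi$, and put $T=\tanh\chi$. Since $\lap\xi=0$ and $|\nabla\xi|^2=4|z|^2$,
\[
e^w-\tfrac12\lap w=T\lap\varphi+(1-T^2)\langle d\varphi,2d\chi-d\varphi\rangle .
\]
Multiplying by $T$ and using $dT=(1-T^2)d\chi$ gives
\begin{equation}\label{divform}
T(e^w-\tfrac12\lap w)=\dv(T^2d\varphi)-T(1-T^2)\langle d\varphi,d\varphi\rangle .
\end{equation}
The right side is close to $\lap\varphi$ when $\re\varphi$ is large, and involves no derivatives of $\xi$.

\subsection{}
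Choose smooth radial functions $\varrho>0$ and $s\geq0$ on $\com$, equal to $|z|^2$ and $\log|z|$ for large $|z|$. The metric $\hat h=\varrho^{-1}|dz|^2$ has a cylindrical end, and its Laplacian is $\hat\lap=\varrho\lap$. Using Sobolev spaces for $\hat h$ of complex functions even in $x$ and $y$, set
\[
\mathcal X=\com s\oplus\com\oplus e^{-as}W^{1,4},\qquad\mathcal Y=e^{-as}W^{-1,4}.
\]
The weight $a$ lies between the consecutive indicial roots $0$ and $1$. So, by the standard theory for cylindrical ends \cite{LMc}, $\hat\lap$ maps $e^{-as}W^{1,4}$ isomorphically onto the elements of $\mathcal Y$ with integral zero. Since $\int\hat\lap s\,d\vol_{\hat h}=2\pi$, the operator $\hat\lap:\mathcal X\to\mathcal Y$ is onto, with kernel the constants. It has index $1$.

Let $E$ be the product of $e^{-2\chi_0}$ and a radial cutoff which vanishes on a large disk and equals $1$ near infinity. Then $|E|\leq Ce^{-4as}$. Restrict to a ball in $\mathcal X$ so small that its elements satisfy $|\phi|\leq1+as/2$. If the disk is large enough then $|Ee^{-2\phi}|\leq\frac12$. Define
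\[
w=w_0-2\phi-2\log\frac{1+Ee^{-2\phi}}{1+E},\qquad T=\frac{1-Ee^{-2\phi}}{1+Ee^{-2\phi}},
\]
\[
\mathcal F(\phi,\tau)=\varrho\,T\left(e^w-\tfrac12\lap w-\tau e^{-2\re w}\right).
\]
Note that $\mathcal F(0,0)=0$ and $\partial w/\partial\phi=-2T$. Write $T_0$ for $T$ at $\phi=0$.

\begin{lemma}\label{fredholm}
$\mathcal F$ is a smooth map of real Banach spaces from a neighborhood of $0$ in $\mathcal X\times\rea$ to $\mathcal Y$. If the disk is large enough, the derivative in $\phi$ at the origin,
\[
\mathcal L\phi=\varrho\,T_0(\lap-2e^{w_0})(T_0\phi),
\]
is a complex linear Fredholm operator of index $1$.
\end{lemma}
\begin{proof}
On compact sets smoothness follows from $T\lap w=\dv(Tdw)-\langle dT,dw\rangle$ and the embeddings $W^{1,4}\subset C^0$ and $L^2\subset W^{-1,4}$. Near infinity, $w$ and $T$ are as in \eqref{divform} with $\varphi=\varphi_0+\phi$. So, with all operations taken with respect to $\hat h$,
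\begin{equation}\label{F}
\mathcal F=\hat\lap\varphi_0+\hat\lap\phi-\dv\big((1-T^2)d\varphi\big)-T(1-T^2)\langle d\varphi,d\varphi\rangle-\tau\varrho\,Te^{-2\re w}.
\end{equation}
Here $1-T^2=O(e^{-3as})$ and, by \eqref{w0}, $\varrho e^{-2\re w}=O(e^{(10a-2)s})=O(e^{-3as})$. Each derivative in $\phi$ costs a factor $1+s$, so both depend smoothly on $\phi$ as elements of $e^{-2as}L^\infty$. By Lemma \ref{asymptotics}, $d\varphi\in L^\infty+L^4$. Hence the last three terms of \eqref{F} are smooth maps into $\mathcal Y$. The fixed term $\hat\lap\varphi_0$ lies in $\mathcal Y$ near infinity because $\mathcal F(0,0)=0$.

The formula for $\mathcal L$ follows from $\lap w_0=2e^{w_0}$. Combining it with the derivative of \eqref{F} shows that
\[
\mathcal L\phi=\hat\lap\phi+\dv\big((T_0^2-1)d\phi\big)+\dv(\phi A_1)+\langle A_2,d\phi\rangle+A_3\phi,
\]
with $A_j=O(e^{-4as})$. The last three terms are compact operators, by Rellich's theorem and this decay. The second has norm $O(\sup|E|)$ on $e^{-as}W^{1,4}$, which has finite codimension in $\mathcal X$. So $\mathcal L$ has the same index as $\hat\lap$ once $\sup|E|$ is small.
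\end{proof}

\begin{lemma}\label{onto}
$\mathcal L$ is onto.
\end{lemma}
\begin{proof}
It suffices to show that $\dim\ker\mathcal L\leq1$. Let $\phi\in\ker\mathcal L$. Then $v=T_0\phi$ is a smooth solution of $\lap v=2e^{w_0}v$, even in $x$ and $y$, and
\[
v=c_1\log|z|+c_0+O(|z|^{-a}),\qquad\lap v=O(|z|^{2-a}).
\]
Recall that $\nabla w_0=O(|z|)$. Interior estimates on disks of radius $|z|^{-1}$ give first $\nabla v=O(|z|^{1-a})$ and then $\nabla^2v=O(|z|^{2-a})$.

The equations for $v$ and $w_0$ imply that $v_{zz}-(w_0)_zv_z$ is holomorphic. It is even and $O(|z|^{2-a})$, so it is a constant $\mu$. By the symmetry $y\mapsto-y$, also $v_{\bar z\bar z}-(w_0)_{\bar z}v_{\bar z}=\mu$. It remains to show that $\mu=0$ implies $v=0$.

If $\mu=0$, then $k=\Psi v$ solves \eqref{weber}. An even solution of \eqref{weber} is determined by $k(0)$ and $k_{z\bar z}(0)$. Since $\Psi_{z\bar z}(0)\neq0$, it follows that
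\[
k=b_1\Psi+b_2\,\psi(z)\psi(\bar z),
\]
where $\psi$ is the even entire solution of $\psi''=-(z^2+2ia)\psi$ with $\psi(0)=1$.

The functions $f_\pm(r)=\psi(e^{\pm i\pi/4}r)$ solve $f_\pm''=(r^2\pm2a)f_\pm$. With $f_0=e^{-r^2/2}$ there holds $(f_\pm'f_0-f_\pm f_0')'=(1\pm2a)f_\pm f_0$. Hence $f_\pm>0$, and $(f_\pm/f_0)'\geq c\,e^{r^2}$ for $r\geq1$ and some $c>0$. So $f_\pm\to\infty$, and $\psi(z)\psi(\bar z)$ is unbounded on the line $x=y$. But $\Psi$ and $k$ are bounded, by Lemma \ref{asymptotics}. Therefore $b_2=0$. Then $v$ is constant, and its equation forces $v=0$.
\end{proof}

\begin{proof}[Proof of (1) of Theorem \ref{sharp}]
By Lemmas \ref{fredholm} and \ref{onto} and the implicit function theorem, for small $\tau>0$ there is a small $\phi\in\mathcal X$ with $\mathcal F(\phi,\tau)=0$. Since $T^{-1}\in W^{1,4}_{loc}$, the corresponding $w$ solves \eqref{complex} weakly, with $q=\sqrt\tau\,dz^3$. Hence it is smooth.

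Let $c_1$ be the coefficient of $s$ in $\phi$, so that $|c_1|\leq a/2$. Put $a'=a+\frac12\re c_1\in[\frac34a,\frac54a]$. By \eqref{w0},
\[
w=2i\xi+(2-4a-2c_1)\log|z|+O(1).
\]
So $h$ is comparable to $|z|^{2-4a'}|dz|^2$ near infinity. It is complete, $\|q\|$ and $K$ are bounded, and the distance $r$ from the origin is comparable to $|z|^{2-2a'}$.

By \eqref{complex}, $\lap w=O(|z|^2)$. The interior gradient estimate on disks of radius $|z|^{-1}$ gives $\nabla\theta=O(|z|)$. Thus $|\ga|_h=O(|z|^{2a'})=O(r^{a'/(1-a')})$, and $a'/(1-a')\leq2a<\ep$. Finally $q\neq0$ and $\theta$ is not constant. By Lemma \ref{gauge} the structure is neither Weyl nor closed.
\end{proof}

\subsection{}
The example of finite area comes from a harmonic function which is large only on a very thin set.

\begin{proof}[Proof of (2) of Theorem \ref{sharp}]
Let $h_0=e^{u_0}|dz|^2$ be the complete hyperbolic metric on $M=\com\setminus\{0,1\}$. The differential $q_0=z^{-2}(z-1)^{-2}dz^3$ has double poles at the three punctures, so its $h_0$-norm $\|q_0\|$ is bounded. There is a nonconstant entire function $F$ which is bounded outside the half strip $\Sigma=\{x>0,\ |y|<\pi\}$ \cite[Part III, Problems 158--160]{PS}. Put $\theta_0=\tau\re F$.

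For $q=\sqrt\tau q_0$ and $w=u_0+i\theta_0+\phi$, equation \eqref{complex} follows from
\begin{equation}\label{fixed}
\phi=-2\,\mathcal G\left((e^{i\theta_0}-1)e^\phi+(e^\phi-1-\phi)-\tau\|q_0\|^2e^{-2\re\phi}\right),
\end{equation}
where $\mathcal G=(2-\lap_{h_0})^{-1}$. This operator has a positive kernel, and $\mathcal G1=\frac12$.

Let $\Sigma_R=\Sigma\cap\{|z|>R\}$. It meets each circle about the origin in an angle $O(R^{-1})$, and near infinity $h_0$ is comparable to $|dz|^2/(|z|\log|z|)^2$. So the preimage of $\Sigma_R$ in the hyperbolic plane meets every unit disk in area $O(R^{-1})$. On the hyperbolic plane the kernel of $\mathcal G$ is locally square integrable and decays like $e^{-2d}$ in the distance $d$. Summing over unit disks gives $\sup\mathcal G1_{\Sigma_R}=O(R^{-1/2})$.

Since $|e^{i\theta_0}-1|\leq C_R\tau+2\cdot1_{\Sigma_R}$ for every $R$, it follows that $\sup\mathcal G|e^{i\theta_0}-1|\to0$ as $\tau\to0$. For small $\tau>0$ the right side of \eqref{fixed} is therefore a contraction of a small ball of bounded continuous functions. Its fixed point $\phi$ is smooth. The metric $h=e^{\re\phi}h_0$ is complete, with finite area and bounded curvature. As $q\neq0$ and $\theta=\theta_0+\im\phi$ is unbounded, the structure is neither Weyl nor closed.
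\end{proof}

\end{document}
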